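\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,lined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}

\begin{document}

\title{Bounding Bell Inequalities in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For Bell inequalities with many inputs, even the first level of the NPA hierarchy is expensive to solve. Mortimer recently gave a fast heuristic that was observed to come within about $2\%$ of this level on random two-outcome inequalities, at a cubic cost per iteration. We give a randomized algorithm that provably comes within a factor $1+\eps$ of it for every bipartite two-outcome inequality. With $N$ inputs in total and $m$ non-zero coefficients, it uses $\Ot(m/\eps^{1.5})$ operations and $O(N)$ working memory, and returns a sum-of-squares certificate. For correlation inequalities this determines the quantum value itself to relative error $\eps$. The method applies to any semidefinite program whose only linear constraints fix a unit diagonal, including that of Max-Cut. The best previous nearly linear bound we know for these programs is $\Ot(m/\eps^{3.5})$, and in general it controls only an additive error.
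\end{abstract}

\maketitle

\section{Introduction}

Bell showed in 1964 that measurements on separated quantum systems can produce statistics which no local hidden variable model reproduces \cite{bell}. The inequalities that witness this now underlie device-independent cryptography and randomness generation \cite{review}. Such applications need to know how large a violation quantum theory permits, and this becomes costly to compute as the number of measurements grows.

We consider two parties with $\pm1$-valued observables $A_x$ and $B_y$. Up to a constant, the most general Bell expression is
\begin{equation}
\mathcal{B}=\sum_x a_x\langle A_x\rangle+\sum_y b_y\langle B_y\rangle+\sum_{x,y}c_{xy}\langle A_xB_y\rangle .
\label{eq:bell}
\end{equation}
When $a=b=0$ it is called a correlation inequality, or an XOR game. The CHSH inequality is the smallest example, with classical value $2$ and quantum value $2\sqrt2$.

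Lower bounds on the quantum value come from searching over strategies, by seesaw or by gradient descent \cite{xu}. Upper bounds usually come from the NPA hierarchy of semidefinite programs (SDPs) \cite{npa}. The cost of its higher levels can be reduced by selecting moments \cite{flora}, but with enough inputs the first level is already the bottleneck.

Mortimer \cite{mortimer} addressed this regime with alternating projections accelerated by L-BFGS. On random inequalities with 130 inputs per party, that method ran about 100 times faster than standard solvers and gave bounds about $2\%$ above the level-1 optimum. No bound on its error or its number of iterations is proved, and each iteration diagonalizes a dense matrix of the size of the moment matrix. Here we show that any fixed relative accuracy at level 1 can be guaranteed, for every expression (\ref{eq:bell}), in time within logarithmic factors of that needed to read the coefficients.

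\section{Semidefinite Programming}

List the operators $1,A_1,\dots,B_1,\dots$ as $O_1,\dots,O_N$. Then $\mathcal B=\sum_{ij}C_{ij}\langle O_iO_j\rangle$, where the real symmetric matrix $C$ holds half of each coefficient on either side of its zero diagonal. Level 1 of the hierarchy, in the form used in \cite{mortimer}, is
\begin{equation}
\beta(C)=\max\{\langle C,X\rangle:\ X\succeq0,\ X_{ii}=1\ \ \forall i\},
\label{eq:sdp}
\end{equation}
where $\langle C,X\rangle=\Tr CX$. For correlation inequalities, Tsirelson's theorem says that $\beta(C)$ equals the quantum value \cite{tsirelson}. When $C$ is a graph Laplacian, (\ref{eq:sdp}) is the Max-Cut relaxation \cite{gw}.

A feasible point of the dual is a diagonal matrix $D\succeq C$, which we call a \emph{certificate}. It gives $\beta(C)\le\Tr D$. It also bounds the quantum value directly in every dimension, since the right side of
\begin{equation}
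(\Tr D)\,1-\sum_{ij}C_{ij}O_iO_j=\sum_{ij}(D-C)_{ij}O_iO_j
\end{equation}
is a sum of squares.

Let $m$ be $N$ plus the number of non-zero entries of $C$. We write $\|C\|$ for the operator norm and $\|C\|_1=\sum_{ij}|C_{ij}|$, and $\Ot$ hides logarithmic factors. We measure errors against the range of the objective over the feasible set,
\begin{equation}
\rho(C)=\beta(C)+\beta(-C).
\end{equation}

\begin{lemma}\label{lem:range}
For every symmetric $C$ we have $\rho(C)\le2\|C\|_1$. If $C\succeq0$ then $\rho(C)\le\beta(C)$. If $C$ comes from (\ref{eq:bell}) then $\rho(C)\le4\beta(C)$.
\end{lemma}
\begin{proof}
The first claim follows from $|X_{ij}|\le1$ and the second from $\beta(-C)\le0$. For the third, write a feasible $X$ as a Gram matrix of unit vectors. Negate the vector of the identity, or all of Alice's vectors, or all of Bob's. Each term of (\ref{eq:bell}) changes sign in exactly two of these three feasible points, so their values sum to $-\langle C,X\rangle$. Hence $\beta(-C)\le3\beta(C)$.
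\end{proof}

Table \ref{tbl:prior} lists the closest earlier guarantees for (\ref{eq:sdp}). Interior point methods reach high precision but need dense linear algebra. Nearly linear time goes back to Arora and Kale \cite{ak}, and the best such bound we know is due to Lee and Padmanabhan \cite{lp}. Their error $\eps\|C\|_1$ is a relative error for Max-Cut. For signed coefficients it is weaker, since $\|C\|_1$ can exceed $\beta(C)$ by a factor of order $\sqrt N$ (Section \ref{sec:bench}).

More recently, Cai and Lindsey \cite{cl} reached additive accuracy $\eps$ with $\Ot(\eps^{-3})$ iterations of $\Ot(\eps^{-2})$ random samples each. Pham, Griggs and Saunderson \cite{pgs} reached relative accuracy with an $\eps^{-1.5}$ dependence, for diagonally dominant $C$ and with an extra factor of $N$. There are also fast general solvers based on zero-sum games \cite{cdst,bdgv}, but the standard reduction from (\ref{eq:sdp}) requires solving the game to accuracy of order $\eps/N$ \cite{lp}.

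\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Method & Operations & Proved error\\
\hline
Interior point & $\Ot(N^{\omega+1/2})$ & high precision\\
Mortimer \cite{mortimer} & $O(N^3)$ per iteration & none\\
Arora--Kale \cite{ak}, as analysed in \cite{lp} & $\Ot(m/\eps^{4.5})$ & $\eps\|C\|_1$\\
Lee--Padmanabhan \cite{lp} & $\Ot(m/\eps^{3.5})$ & $\eps\|C\|_1$\\
Pham--Griggs--Saunderson \cite{pgs} & $\Ot(mN/\eps^{1.5})$ & $\eps\beta(C)$, diagonally dominant $C$\\
This work & $\Ot(m/\eps^{1.5})$ & $\eps\rho(C)$, all $C$\\
\hline
\end{tabular}
\caption{Guarantees for (\ref{eq:sdp}), with $\omega$ the exponent of matrix multiplication. By Lemma \ref{lem:range}, an error of $\eps\rho(C)$ implies those of the three rows above it, up to a factor of 2.}
\label{tbl:prior}
\end{table}

\section{Our Method}

We count exact arithmetic operations on real numbers, including square roots and fair coin tosses. Working memory excludes the read-only input.

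\begin{theorem}\label{thm:main}
Let $C$ be a real symmetric $N\times N$ matrix and let $\eps,\delta\in(0,1]$. There is a randomized algorithm that uses
\[
O\!\left(m\,\big(\eps^{-3/2}+\log N\big)\log^4\frac{2N}{\eps\delta}\right)
\]
operations and $O(N)$ working memory, and returns a diagonal matrix $D$ and a number $\ell$ such that, with probability at least $1-\delta$,
\[
D\succeq C\qquad\text{and}\qquad \ell\le\beta(C)\le\Tr D\le\ell+\eps\rho(C).
\]
With $\Ot(m+N/\eps)$ memory it also returns $N$ unit vectors whose Gram matrix $X$ satisfies $\langle C,X\rangle\ge\ell$ on the same event.
\end{theorem}

\begin{corollary}\label{cor:bell}
For every Bell expression (\ref{eq:bell}), the same resources give, with probability at least $1-\delta$, a certificate $D$ and a number $\ell$ with $\ell\le\beta(C)\le\Tr D\le(1+\eps)\ell$. For a correlation inequality, the quantum value lies between $\ell$ and $\Tr D$.
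\end{corollary}
\begin{proof}
Apply the theorem with $\eps/8$. Lemma \ref{lem:range} gives $\Tr D-\ell\le\eps\beta(C)/2$. In particular $\ell\ge\beta(C)/2$, so $\Tr D-\ell\le\eps\ell$.
\end{proof}

The theorem also covers the constraints $X_{ii}\le1$ used in \cite{lp}. A vector has length at most one exactly when it is the mean of two unit vectors, allowing one extra dimension. So it suffices to replace $C$ by $\frac14\left(\begin{smallmatrix}C&C\\C&C\end{smallmatrix}\right)$, which leaves $\|C\|_1$ unchanged.

The idea of the method is as follows. After a diagonal shift the cost matrix is positive semidefinite, and finding a certificate amounts to rescaling its rows and columns until its norm is about one. In each iteration we probe the top of the rescaled spectrum with a single random vector. A running average of the probes gives a feasible moment matrix and suggests a new scaling, towards which we move slowly.

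The difficulty is that a probe can be very large on a few coordinates, which spoils the usual variance bounds. We therefore \emph{overshoot}, shrinking each coordinate by a constant factor more than the change in the average calls for. The resulting gain cancels the variance term coordinate by coordinate, and $\Ot(1/\eps)$ probes then suffice in total.

Several ingredients are borrowed. The primal objective as a sum of square roots appears in \cite{nesterov,pgs}, and randomized eigenvector oracles are used for relative accuracy in \cite{nr}. Random probes with polynomial filters are standard \cite{hutchinson,ak,lp,cl}, and a single probe per iteration is used in \cite{cdst}. Coupling an averaging step with a descent step that pays for large gradient coordinates is an idea of Allen-Zhu and Orecchia for packing linear programs \cite{ao}. Our contributions are the update (\ref{eq:update}) with its analysis, and the use of repeated shifts in Section \ref{sec:shift} to handle signed coefficients.

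\subsection{Diagonal Rescaling}

Until Section \ref{sec:shift}, the cost matrix is a non-zero $K\succeq0$. Zero rows can be deleted, since they may be given $D_{ii}=0$ and any unit vector. We scale so that $\Tr K=1$. Then $\nu=\beta(K)$ satisfies $1\le\nu\le N$, because $X=I$ is feasible and every feasible $X$ has $\|X\|\le N$. The parameters are
\begin{equation}
\gamma=\frac{\eps}{64},\quad \Lambda=\frac{N}{\gamma\delta},\quad L=\ln\Lambda,\quad p=2\left\lceil\frac{3L}{\gamma}\right\rceil,\quad \theta=\frac1{16p},\quad T=\left\lceil\frac{3L}{\theta}\right\rceil .
\label{eq:params}
\end{equation}
Since $\Lambda\ge64$, we have $4\le L\le\Lambda/7$, and therefore
\begin{equation}
6L\le\gamma p\le7L,\qquad p\le\Lambda^2,\qquad 5/p\le\gamma/2,\qquad N\le\gamma\Lambda .
\label{eq:facts}
\end{equation}

For a positive vector $w$, put $W=\diag(w)$ and
\begin{equation}
S(w)=W^{1/2}KW^{1/2},\qquad H(w)=\frac1p\Tr S(w)^p .
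\end{equation}
The matrix $S(w)$ has the same eigenvalues as $K^{1/2}WK^{1/2}$, which is linear and increasing in $w$. So $\|S(w)\|$ is non-decreasing and homogeneous of degree one in $w$, and $H$ is convex, with
\begin{equation}
\frac{\partial H}{\partial w_i}=\frac{(S(w)^p)_{ii}}{w_i}.
\label{eq:grad}
\end{equation}

The \emph{state} of the algorithm consists of two positive vectors $y,G\in\mathbb R^N$ and a positive number $M$. Products, powers and inequalities of vectors are taken entrywise. We read off
\begin{equation}
D=(1+\gamma)\diag(1/y),\qquad U=\Tr D,\qquad \ell=\frac{1}{M}\Big(\sum_i\sqrt{G_i}\Big)^2 .
\label{eq:output}
\end{equation}
Call the state \emph{safe} if $\|S(y)\|\le1+\gamma$. This is equivalent to $D\succeq K$, so $U\ge\nu$ in a safe state. The lower bound comes from the following lemma.

\begin{lemma}\label{lem:primal}
Suppose that, for some matrix $Y$, $G_i$ is the squared length of row $i$ of $KY$ and $M=\Tr Y^{\mathsf T}KY$. Let $V$ be $KY$ with its rows normalized. Then $\ell\le\langle K,VV^{\mathsf T}\rangle\le\nu$.
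\end{lemma}
\begin{proof}
The matrix $VV^{\mathsf T}$ is feasible. By Cauchy--Schwarz, $\sum_i\sqrt{G_i}=\Tr V^{\mathsf T}KY\le(\Tr V^{\mathsf T}KV)^{1/2}M^{1/2}$.
\end{proof}

We start from $Y=NI$, that is,
\begin{equation}
G_i=N^2\sum_jK_{ij}^2,\qquad M=N^2,\qquad y=G^{-1/2}.
\label{eq:init}
\end{equation}
Here $y_i\le1/(NK_{ii})$, so $\Tr S(y)\le1$ and the initial state is safe.

\subsection{Random Probes}

We use the following result \cite[Theorem 3.3]{sv}. For positive integers $k$ and $r$, the Chebyshev expansion of $x^k$ truncated at degree $r$ is a polynomial $Q$ with $|Q(x)-x^k|\le2e^{-r^2/(2k)}$ on $[-1,1]$.

Take $k=p/2-1$ and $r=\lceil\sqrt{17pL}\rceil$, so that this error is at most $2\Lambda^{-17}$. Put $\kappa=1+2\gamma$ and $P(\lambda)=\kappa^kQ(\lambda/\kappa)$. Since $\kappa^p\le e^{2\gamma p}\le\Lambda^{14}$, we have for $0\le\lambda\le\kappa$ and $j=1,2$
\begin{equation}
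\big|\lambda^jP(\lambda)^2-\lambda^{p-2+j}\big|\le6\kappa^p\Lambda^{-17}\le\zeta,\qquad \zeta:=\Lambda^{-2}.
\label{eq:poly}
\end{equation}

To \emph{probe} at $w$, draw $\xi$ uniformly from $\{\pm1\}^N$, write $S=S(w)$, and compute
\begin{equation}
s=W^{1/2}P(S)\xi,\qquad u=Ks=W^{-1/2}SP(S)\xi .
\label{eq:probe}
\end{equation}
Let $g=\nabla H(w)$ and $\hat g_i=\E u_i^2$. Then $w_i\hat g_i=(S^2P(S)^2)_{ii}$ and $\E\,s^{\mathsf T}u=\Tr SP(S)^2$. If $\|S\|\le\kappa$, equations (\ref{eq:grad}) and (\ref{eq:poly}) give
\begin{equation}
w_i|\hat g_i-g_i|\le\zeta,\qquad \E\,s^{\mathsf T}u\le\Tr S^{p-1}+N\zeta .
\label{eq:bias}
\end{equation}
The next lemma is all that we need about the fluctuations of a probe.

\begin{lemma}\label{lem:moment}
If $\varphi$ is concave and non-decreasing on $[0,\infty)$ with $\varphi(0)=0$, then $\E[u_i^2\varphi(u_i^2)]\le4\hat g_i\,\E\varphi(u_i^2)$.
\end{lemma}
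\begin{proof}
Put $Z=u_i^2$ and $\mu=\E Z$, and assume $\mu>0$, as otherwise both sides vanish. Since $u_i$ is a linear combination of independent signs, $\E Z^2\le3\mu^2$. Jensen's inequality for the distribution weighted by $Z/\mu$ gives
\[
\E[Z\varphi(Z)]\le\mu\,\varphi(\E Z^2/\mu)\le\mu\,\varphi(3\mu).
\]
With $t=Z/(3\mu)$, concavity and monotonicity give $\varphi(Z)\ge\varphi(3\mu)\min(t,1)\ge\varphi(3\mu)(t-t^2/4)$. Hence $\E\varphi(Z)\ge\varphi(3\mu)(\frac13-\frac1{12})=\varphi(3\mu)/4$.
\end{proof}

\subsection{The Overshoot}

One iteration sets
\begin{equation}
z=G^{-1/2},\qquad w=(1-\theta)y+\theta z,
\label{eq:couple}
\end{equation}
probes at $w$, and moves to the state $(y',G',M')$ given by
\begin{equation}
\begin{aligned}
G'&=(1-\theta)G+\theta u^2, &\qquad M'&=(1-\theta)M+\theta\,s^{\mathsf T}u,\\
\Delta&=1-\sqrt{(1-\theta)G/G'}, & y'&=w-8\theta z\Delta .
\end{aligned}
\label{eq:update}
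\end{equation}
Following the change in $z$ would subtract roughly $\theta z\Delta$ from $w$, so the factor 8 is the overshoot.

The update of $G$ and $M$ corresponds to replacing $Y$ by the matrix $[\sqrt{1-\theta}\,Y,\ \sqrt\theta\,s]$, which has one more column. Lemma \ref{lem:primal} thus gives $\ell\le\nu$ at all times. We also have $0\le\Delta<1$, and $\Delta_i=\varphi_i(u_i^2)$ for
\begin{equation}
\varphi_i(Z)=1-\Big(1+\frac{\theta z_i^2Z}{1-\theta}\Big)^{-1/2}\le\frac{\theta z_i^2Z}{2(1-\theta)} .
\label{eq:phi}
\end{equation}
This function satisfies the hypotheses of Lemma \ref{lem:moment}. Finally, $z'=(G')^{-1/2}$ equals $z(1-\Delta)/\sqrt{1-\theta}$, so
\begin{equation}
z(1-\Delta)\le z'\le(1+\theta)z(1-\Delta).
\label{eq:z}
\end{equation}

\begin{lemma}\label{lem:inv}
At every iteration, whatever the probes, $y\ge z/2$ and $z/2\le w\le(1+\theta)y$. Moreover $y'=w(1-\eta)$, where $\eta=8\theta z\Delta/w$ satisfies $0\le\eta\le1/p$.
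\end{lemma}
\begin{proof}
Initially $y=z$. If $y\ge z/2$, then (\ref{eq:couple}) gives $(1+\theta)z/2\le w\le(1+\theta)y$, and so $\eta\le16\theta=1/p$. Since $8\theta\le(1+\theta)/2$, we get $y'\ge(1+\theta)z(1-\Delta)/2\ge z'/2$ by (\ref{eq:z}). This completes the induction.
\end{proof}

We track a smoothed duality gap,
\begin{equation}
\Psi=F(y)-2\sum_i\sqrt{G_i}+(1-\gamma)M+4\gamma\nu,\qquad F(y)=H(y)+(1-\theta)\sum_i\frac1{y_i}.
\end{equation}
It is used only in the analysis.

\begin{lemma}\label{lem:drift}
If the current state is safe, the next probe gives $\E\Psi'\le(1-\theta)\Psi+5\theta\gamma\nu$.
\end{lemma}
\begin{proof}
Write $S=S(w)$. By Lemma \ref{lem:inv}, $\|S\|\le(1+\theta)(1+\gamma)\le\kappa$, so (\ref{eq:bias}) holds. We treat the three parts of the iteration in turn.

\emph{From $y$ to $w$.} Convexity gives $H(w)\le H(y)+g^{\mathsf T}(w-y)$. Multiply this by $1-\theta$ and add $\theta H(w)$ to both sides. We have $(1-\theta)(w-y)=\theta(z-w)$ and $g^{\mathsf T}w=\Tr S^p=pH(w)$. Also $1/w_i\le(1-\theta)/y_i+\theta\sqrt{G_i}$, by convexity of the reciprocal. Together these give
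\begin{equation}
F(w)\le(1-\theta)F(y)+\theta\Big[\sum_ig_iz_i+(1-\theta)\sum_i\sqrt{G_i}-\Big(1-\frac1p\Big)\Tr S^p\Big].
\label{eq:step1}
\end{equation}

\emph{From $G$ to $G'$.} For each $i$,
\[
2\sqrt{G_i'}=G_i'z_i'+\frac1{z_i'}=(1-\theta)\Big(G_iz_i'+\frac1{z_i'}\Big)+\theta\Big(u_i^2z_i'+\sqrt{G_i'}\Big).
\]
The first bracket is at least $2\sqrt{G_i}$. In the second we use $z_i'\ge z_i(1-\Delta_i)$ and $\sqrt{G_i'}\ge(1-\theta)\sqrt{G_i}$. Lemma \ref{lem:moment} gives $\E[u_i^2\Delta_i]\le4\hat g_i\E\Delta_i$, so
\begin{equation}
\E\,2\sqrt{G_i'}\ge2(1-\theta)\sqrt{G_i}+\theta\Big[\hat g_iz_i(1-4\E\Delta_i)+(1-\theta)\sqrt{G_i}\Big].
\label{eq:step2}
\end{equation}

\emph{From $w$ to $y'$.} The Lieb--Thirring inequality \cite{lt} states that $\Tr(X_1^{1/2}X_2X_1^{1/2})^p\le\Tr X_1^pX_2^p$ for $X_1,X_2\succeq0$ and $p\ge1$. Apply it with $X_1=\diag(1-\eta)$ and $X_2=S$. Since $0\le p\eta_i\le1$, we have $(1-\eta_i)^p\le e^{-p\eta_i}\le1-p\eta_i/2$. Thus
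\[
H(y')\le H(w)-\frac12\sum_i\eta_iw_ig_i=H(w)-4\theta\sum_ig_iz_i\Delta_i .
\]
The other part of $F$ increases only slightly. By (\ref{eq:phi}), $z\le2w$ and $(1-\theta)(1-\eta_i)\ge1/2$,
\[
\frac1{y_i'}-\frac1{w_i}=\frac{8\theta z_i\Delta_i}{w_i^2(1-\eta_i)}\le\frac{4\theta^2z_i^3u_i^2}{w_i^2(1-\theta)(1-\eta_i)}\le64\theta^2w_iu_i^2=\frac{4\theta}{p}w_iu_i^2 .
\]
Taking expectations and using (\ref{eq:bias}),
\begin{equation}
\E F(y')\le F(w)-4\theta\sum_ig_iz_i\E\Delta_i+\frac{4\theta}p\big(\Tr S^p+N\zeta\big).
\label{eq:step3}
\end{equation}

\emph{Combining the parts.} By (\ref{eq:bias}), $\E M'\le(1-\theta)M+\theta(\Tr S^{p-1}+N\zeta)$. Together with (\ref{eq:step1}), (\ref{eq:step2}) and (\ref{eq:step3}), this gives
\begin{equation}
\begin{aligned}
\frac{\E\Psi'-(1-\theta)\Psi}{\theta}\le{}&\sum_i(g_i-\hat g_i)z_i(1-4\E\Delta_i)\\
&+\Tr\Big[(1-\gamma)S^{p-1}-\Big(1-\frac5p\Big)S^p\Big]+2N\zeta+4\gamma\nu .
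\end{aligned}
\end{equation}
The terms in $\E\Delta_i$ have cancelled, apart from the error of the polynomial. Since $|1-4\E\Delta_i|\le3$ and $z\le2w$, the first sum is at most $6N\zeta$.

For the trace, put $q=1-\gamma/2$, so that $1-\gamma\le q^2$ and $1-5/p\ge q$. An eigenvalue $\lambda\ge0$ contributes at most $q\lambda^{p-1}(q-\lambda)$. This is non-positive for $\lambda\ge q$ and at most $q^p\le\Lambda^{-3}$ otherwise. Finally, $8N\zeta+N\Lambda^{-3}\le\gamma\le\gamma\nu$ by (\ref{eq:facts}).
\end{proof}

\subsection{Convergence}

The same quantity $\Psi$ controls both the accuracy and the validity of the certificate, so the algorithm never has to compute an eigenvalue.

\begin{lemma}\label{lem:gap}
In a safe state $\Psi\ge(1-2\gamma)(U-\ell)\ge0$. In an unsafe state $\Psi\ge\Lambda^3/2$. In the initial state $\Psi\le2N^2$.
\end{lemma}
\begin{proof}
In every state,
\[
2\sum_i\sqrt{G_i}-(1-\gamma)M=2\sqrt{\ell M}-(1-\gamma)M\le\frac{\ell}{1-\gamma}\le(1+2\gamma)\ell .
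\]
Also $F(y)\ge(1-\theta)U/(1+\gamma)\ge(1-2\gamma)U$. Hence $\Psi\ge(1-2\gamma)(U-\ell)+4\gamma(\nu-\ell)$. This proves the first claim, since $\ell\le\nu\le U$ in a safe state.

In an unsafe state, $\ln(1+\gamma)\ge5\gamma/6$ and (\ref{eq:facts}) give $H(y)\ge(1+\gamma)^p/p\ge\Lambda^3$. So $\Psi\ge\Lambda^3-2N\ge\Lambda^3/2$.

Initially $H(y)\le1/p$ and $1/y=\sqrt G$, so $\Psi\le1/p+N^2+4\gamma N\le2N^2$.
\end{proof}

A \emph{run} consists of $T$ iterations starting from (\ref{eq:init}). We \emph{accept} it if its final state has $U\le(1+\eps)\ell$.

\begin{proposition}\label{prop:psd}
Perform independent runs until one is accepted, with at most $\lceil L\rceil$ attempts. With probability at least $1-\delta$, this produces $D\succeq K$ and $\ell\le\beta(K)$ with $\Tr D\le(1+\eps)\ell$.
\end{proposition}
\begin{proof}
Consider one run. Let $\Psi_t$ be the value of $\Psi$ after $t$ iterations, and let $\sigma$ be the first time at which the state is unsafe ($\sigma=\infty$ if there is none). By Lemma \ref{lem:gap}, $\Psi_t\ge0$ always. Lemma \ref{lem:drift} and $\theta T\le4L$ give
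\[
\E\Psi_{\min(\sigma,T)}\le\Psi_0+5\theta T\gamma\nu\le2N^2+20L\gamma N\le\Lambda^2 .
\]
By Markov's inequality and Lemma \ref{lem:gap}, $\Pr[\sigma\le T]\le2/\Lambda\le1/32$.

Next let $\psi_t=\E[\Psi_t\mathbf 1_{\sigma>t}]$. Then
\[
\psi_{t+1}\le\E[\Psi_{t+1}\mathbf 1_{\sigma>t}]\le(1-\theta)\psi_t+5\theta\gamma\nu ,
\]
so $\psi_T\le2N^2\Lambda^{-3}+5\gamma\nu\le6\gamma\nu$. Therefore, with probability at least $1-\frac1{32}-\frac15>\frac34$, we have both $\sigma>T$ and $\Psi_T\le30\gamma\nu$. In that case
\[
U-\ell\le\frac{30\gamma\nu}{1-2\gamma}\le32\gamma U=\frac{\eps U}2 .
\]
This implies $U\le(1+\eps)\ell$, so the run is accepted.

All attempts are rejected with probability at most $4^{-L}\le1/\Lambda$. Attempt $j$ is made with probability at most $4^{1-j}$, independently of its own probes. So the probability that some attempted run ends in an unsafe state is at most $\frac43\cdot\frac2\Lambda$. The total failure probability is below $4/\Lambda\le\delta$.
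\end{proof}

\subsection{Improving the Shift}\label{sec:shift}

A general $C$ can be made positive semidefinite by adding a diagonal matrix. The obvious choice has trace $\|C\|_1$, and would leave us with the additive error $\eps\|C\|_1$. However, any certificate for $-C$ is a valid shift for $C$, and vice versa. We can therefore shrink the shift by alternating between the two problems at low accuracy.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The diagonal of $C$ only adds a constant to the objective, so we may assume it is zero, and that $C\neq0$. The feasible points $I\pm(e_ie_j^{\mathsf T}+e_je_i^{\mathsf T})$, for $i\ne j$, show that $\beta(\pm C)\ge\max_{ij}|C_{ij}|$. Writing $\rho=\rho(C)$, it follows that $\|C\|_1\le N^2\rho$.

Let $C_j=(-1)^jC$, and let $J$ be the least odd integer with $2^J\ge N^2$. We construct diagonal matrices $D_j\succeq C_j$ with errors $h_j=\Tr D_j-\beta(C_j)$. Start with $(D_0)_{ii}=\sum_k|C_{ik}|$. Then $D_0-C$ is diagonally dominant, so $D_0\succeq C_0$, and $h_0\le N^2\rho$.

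Given $D_j$, put $K_j=D_j-C_j=D_j+C_{j+1}\succeq0$. Its value is
\[
\beta(K_j)=\Tr D_j+\beta(C_{j+1})=\rho+h_j .
\]
For $j<J$, apply Proposition \ref{prop:psd} to $K_j$ with accuracy $1/2$ to obtain $\tilde D_j\succeq K_j$, and set $D_{j+1}=\tilde D_j-D_j$. Then $D_{j+1}\succeq C_{j+1}$ and
\[
h_{j+1}=\Tr\tilde D_j-\beta(K_j)\le\tfrac12(\rho+h_j).
\]
Hence $h_J\le\rho+2^{-J}h_0\le2\rho$. As $J$ is odd, $K_J=D_J+C$, and $\beta(K_J)\le3\rho$.

Now apply the proposition to $K_J$ with accuracy $\eps/3$, obtaining $\tilde D$ and $\tilde\ell$. Return $D=\tilde D-D_J$ and $\ell=\tilde\ell-\Tr D_J$. Then $D\succeq C$ and
\[
\Tr D-\ell=\Tr\tilde D-\tilde\ell\le\frac\eps3\beta(K_J)\le\eps\rho .
\]
The Gram matrix $X$ from Lemma \ref{lem:primal} satisfies $\langle C,X\rangle=\langle K_J,X\rangle-\Tr D_J\ge\ell$, so $\ell\le\beta(C)$.

We give each of the $J+1$ calls failure probability $\delta/(J+1)$, so that all succeed with probability at least $1-\delta$. If a call accepts no run, or an earlier failure makes an operation undefined, the algorithm halts. The time and memory are counted below.
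\end{proof}

\subsection{Implementation}

Algorithm \ref{alg:summary} summarizes one call to Proposition \ref{prop:psd}.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Bounding $\beta(K)$ for $K\succeq0$}
\label{alg:summary}
delete zero rows, scale to $\Tr K=1$ and set the parameters (\ref{eq:params})\;
\For{\textup{at most $\lceil L\rceil$ runs}}{
 initialize $y,G,M$ by (\ref{eq:init})\;
 \For{\textup{$T$ iterations}}{
  form $z$ and $w$ by (\ref{eq:couple})\;
  draw one probe $s,u$ at $w$ by (\ref{eq:probe})\;
  update $G,M,y$ by (\ref{eq:update})\;
 }
 compute $D$ and $\ell$ by (\ref{eq:output})\;
 \lIf{$\Tr D\le(1+\eps)\ell$}{undo the scaling and return $D,\ell$}
}
\end{algorithm}

The vector $P(S)\xi$ is computed by the three-term Chebyshev recurrence, with $r$ multiplications by $K$ and a constant number of stored vectors. The non-zero coefficients of $Q$ are binomial probabilities, doubled in positive degree. The first is computed once in $O(p)$ operations, and each later one follows from its predecessor in $O(1)$.

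An iteration therefore costs $O(mr)$ operations. Since $r=O(L/\sqrt\eps)$ and $T=O(L^2/\eps)$, a run costs $O(mL^3\eps^{-3/2})$ and a call costs at most $O(mL^4\eps^{-3/2})$. Section \ref{sec:shift} makes $O(\log N)$ calls at constant accuracy and one at accuracy $\eps/3$, all with $L=O(\log(2N/\eps\delta))$. This gives the stated time.

Each $K_j$ is $\pm C$ plus a stored diagonal, and $Y$ is never formed, so the working memory is $O(N)$. If the unit vectors are wanted, we keep the $T$ vectors $u$ of the final run. Up to known weights, these and the columns of $K$ are the columns of $KY$, which takes $O(m+NT)$ numbers to store. This completes the proof of Theorem \ref{thm:main}.

The certificate is valid except with probability $\delta$, which enters the cost only through logarithms. If certainty is required, one $LDL^{\mathsf T}$ factorization of $D-C$ checks it, at cubic cost.

\section{Benchmarks}\label{sec:bench}

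We now apply the guarantee to the two families studied in \cite{mortimer}. These comparisons are analytic, and we report no numerical experiments.

\subsection{The $I_{3322}$ Inequality}

This inequality has three inputs per party and includes marginal terms. Its level-1 value is $5.5$. A single projection in \cite{mortimer} gives a bound $15\%$ higher, and further refinement is needed to close the gap. The error of that heuristic thus depends on the inequality. Corollary \ref{cor:bell} gives a bound of at most $5.5(1+\eps)$ within a number of steps fixed in advance, and the number $\ell$ reveals the remaining error without a second solver. The smaller value $5.0035$ found at level 3 \cite{mortimer} is beyond the reach of our method.

\subsection{The $R_{xx22}$ Inequality}

Here each party has $n$ inputs, and all coefficients in (\ref{eq:bell}) are independent and uniform on $[-1,1]$. Thus $N=2n+1$ and $m=\Theta(n^2)$. For every draw of the coefficients, Corollary \ref{cor:bell} reaches relative error $\eps$ with $\Ot(n^2/\eps^{1.5})$ operations and $O(n)$ working memory. At any fixed accuracy, including $2\%$, the whole computation is asymptotically cheaper than one iteration of \cite{mortimer}, which takes $\Theta(n^3)$ operations and $\Theta(n^2)$ memory.

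This family also shows why the measure of error matters. With high probability $\|C\|_1=\Theta(n^2)$ and $\|c\|=O(\sqrt n)$ \cite[Theorem 4.4.5]{vershynin}, so
\[
\beta(C)\le n\|c\|+2n=O(n^{3/2}).
\]
To deduce a relative error $\eps$ from the guarantee of \cite{lp}, one must run it at accuracy $O(\eps/\sqrt n)$. Its time bound is then at least of order $n^{3.75}/\eps^{3.5}$.

An additive error $\eps N\|C\|$, as in \cite{bfk}, is adequate for this homogeneous family, but not in general. For example, take CHSH plus $n^{-3/2}$ times an $R_{xx22}$ expression. With high probability it has $\beta(C)=O(1)$, while $\|C\|_1=\Theta(\sqrt n)$ and $N\|C\|=\Omega(n)$. Both additive guarantees then lose a power of $n$, and ours is unaffected.

\section{Conclusion}

We have shown that the level-1 NPA bound of any bipartite two-outcome Bell inequality can be certified to relative error $\eps$ with $\Ot(m/\eps^{1.5})$ operations and linear working memory. For correlation inequalities this computes the quantum value. For general unit-diagonal SDPs, including that of Max-Cut, it lowers the exponent of $1/\eps$ in nearly linear time from $3.5$ to $1.5$.

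The result has two limitations. First, it is an asymptotic statement in exact arithmetic. The constants in (\ref{eq:params}) are large, and we make no claim about running times at the sizes tested in \cite{mortimer}. Second, the projection heuristic can be run at any level of the hierarchy, whereas our proof needs the only linear constraints to be diagonal. Whether higher levels, or measurements with more outcomes, admit a similar guarantee is left open.

\end{document}
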